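# Where the discontinuous transition of the Bohman–Frieze–Wormald model ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bohman–Frieze–Wormald model, random edges are rejected if they would create a component larger than a cap $k$. The cap is raised whenever the accepted fraction would fall below $\alpha+(2k)^{-\beta}$. Chen, Zheng and D'Souza argued that the percolation transition changes character at $\beta=1$, and left the behavior there open. We prove that it does change, and determine how. For every $\beta\ge1$, the fraction of nodes in unbounded components jumps from zero to exactly $\sqrt{1-\alpha}$. For $\beta<1$ it jumps to a strictly larger value. Both this excess and the jump of the largest component vanish like $1/\ln\frac1{1-\beta}$ as $\beta\uparrow1$. We also obtain two exact critical exponents for $\beta\ge1$, and show that single edges still cause macroscopic jumps in the regime previously described as weakly discontinuous.

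## Introduction

When random edges are added one by one to $n$ isolated nodes, a giant component appears continuously [1]. Choosing among a fixed number of candidate edges can make the onset look abrupt [2], but the transition remains continuous for every such rule [3]. More global constraints can produce a true discontinuity, as has been proved for the half-restricted process [4].

A much studied example comes from an algorithm of Bohman, Frieze and Wormald (BFW), which caps component sizes while accepting a prescribed fraction of the edges [5]. Simulations show several giant components appearing in one discontinuous transition [6]. Chen, Zheng and D'Souza [7] introduced an exponent $\beta$ governing how fast the prescribed fraction converges. They argued heuristically that $\beta<1$ gives a discontinuous transition driven by overtaking. For $\beta>1$ they reported a "weakly" discontinuous transition, whose largest jump slowly vanishes with $n$. They proposed a tricritical point at $\beta=1$, which their simulations could not reach.

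Later studies use heuristics and simulation to describe the sizes of the giants [8], supercritical jumps [9] and precursors of the transition [10]. Simulations of a variant with constant accepted fraction have been interpreted as a hybrid transition with parameter-dependent exponents [11]. To our knowledge, neither the size of the jump for $\beta\ge1$ nor the behavior near $\beta=1$ has been determined.

Here we derive both rigorously. The deciding mechanism is leakage: each time the cap doubles, some large components fail to merge and are left behind. For $\beta<1$ the leakage dies out quickly. For $\beta\ge1$ it continues until the large components hold the least mass that can keep the cap rising.

## Model

Fix $0<\alpha<1$ and $\beta>0$, and put
$$q=1-\alpha,\qquad h(k)=(2k)^{-\beta},\qquad g(k)=\alpha+h(k).$$
The main case of [7] is $\alpha=1/2$. Start with $n$ isolated nodes and cap $k=2$. Step $u=1,2,\dots$ is as follows, where $t$ is the number of edges accepted so far.

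1. Draw two nodes independently and uniformly. Let $l$ be the size of the component that would contain them if they were joined.
2. While $l>k$ and $t/u<g(k)$, increase $k$ by one.
3. Accept the edge if $l\le k$, and reject it otherwise.

The first $O(n)$ draws contain no loop or repeated edge with probability bounded away from zero, so our results also hold if these are excluded. No edge can be rejected while $g(k)\ge1$. We may therefore start with the cap at $k_0$, the least $k\ge2$ with $g(k)<1$.

We use the time $\theta=u/n$ and write $C_i$ for the fraction of nodes in the $i$th largest component. "Whp" means with probability tending to one as $n\to\infty$.

We will see that there is a deterministic threshold $\theta_c$, at which $t/n\to\alpha\theta_c$. Whp the largest component is bounded for $\theta<\theta_c$ and of order $n$ for $\theta>\theta_c$. At $\theta_c$, the fraction of nodes in components larger than $s$ converges in probability to a constant $M_s^*$. Define
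$$m=\lim_{s\to\infty}M_s^*,\qquad R(s)=M_s^*-m,\qquad D=m-\sqrt q .$$
Thus the fraction of nodes in unbounded components jumps from $0$ to $m$, and $R$ is the tail of the finite components at the threshold.

**Theorem 1.**

(a) If $\beta\ge1$, then $m=\sqrt{1-\alpha}$ and
$$s^{-o(1)}\le R(s)\le C/\ln\ln s\qquad(s\to\infty).$$
For $\beta=1$, $R(s)\asymp1/\ln\ln s$. For all $\beta\ge1$, taking $n\to\infty$ and then $\theta\uparrow\theta_c$, the largest component has size $(\theta_c-\theta)^{-1+o(1)}$.

(b) If $\beta<1$, then $D>0$. Moreover
$$D\asymp\frac1{\ln\frac1{1-\beta}}\qquad(\beta\uparrow1).$$

**Theorem 2.** Let $\beta<1$ and $\delta>0$. For every sufficiently small $\varepsilon>0$, whp
$$D\le C_1(\theta_c+\varepsilon)\le5D+\delta .$$

**Theorem 3.** Let $\beta>1$ and let $\alpha$ be rational.

(a) The largest one-step increase $\Delta C_{\max}$ of $C_1$ is bounded away from zero in probability:
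$$\lim_{\rho\downarrow0}\ \limsup_{n\to\infty}\mathbb P(\Delta C_{\max}<\rho)=0 .$$

(b) If $\alpha>5/9$ and $\delta>0$, then for every sufficiently small $\varepsilon>0$, whp $|C_1(\theta_c+\varepsilon)-\sqrt{1-\alpha}|\le\delta$.

## Methods and Results

The informal picture is as follows. Nearly all edges between large components are rejected, so the rejection rate is about $m^2$. Doubling the cap then takes time about $k^{-\beta}/(m^2-q)$. A component of size about $k$ misses every merger in that time with probability about $\exp[-ck^{1-\beta}/(m^2-q)]$. If $m^2>q$, these losses are summable over doublings only when $\beta<1$. The main difficulty in proving this is that components close to the cap also reject small partners.

Positive constants $c,C$ may change from line to line. They depend only on $\alpha$ and $\beta$, and for $\frac12\le\beta\le1$ only on $\alpha$.

### Limit equations

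Let $Z_u=t-\alpha u$ after step $u$, and let $u_k$ be the step at which the cap first exceeds $k$. An acceptance adds $q>h(k)$ to $Z$. A rejection subtracts $\alpha$, and is allowed only if it leaves $Z_u\ge uh(k)$. By induction this inequality always holds for the current cap. At step $u_k$ a rejection with cap $k$ was not allowed. Hence
$$Z_u\ge0,\qquad |Z_{u_k}-u_kh(k)|\le1. \tag{1}$$

We also use a counting fact familiar from "powder keg" arguments [3,12]:
$$\text{at most } n/s \text{ accepted edges ever join two different components larger than } s. \tag{2}$$
Indeed, each such edge lowers the number of these components by one. That number rises only when more than $s$ nodes enter such a component for the first time.

As in [5], we follow each *stage* (period of constant cap) by the differential equation method [13]. The form we need is this. Suppose finitely many counts have bounded increments, and their conditional mean increments are, up to a uniform $o(1)$, Lipschitz functions of the counts divided by $n$. If the rescaled initial values converge, then the rescaled counts converge in probability, uniformly on bounded time intervals, to the solution of the corresponding differential equations.

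Let $x_s$ be the limiting fraction of nodes in components of size $s$, and $z$ the limit of $Z/n$. In stage $k$,
$$\dot x_s=s\sum_{i+j=s}x_ix_j-2sx_s\sum_{j\le k-s}x_j\quad(s\le k),\qquad \dot z=q-r,\qquad r=\sum_{i+j>k}x_ix_j. \tag{3}$$

Let $X(\theta)$ be the Markov process that starts at $1$ and jumps from $p$ to $p+b$ at rate $2px_b(\theta)$, provided $p+b\le k$. Its forward equation is solved by (3), so $\mathbb P(X=s)=x_s$. Let $Y$ be an independent copy. Then $r=\mathbb P(X+Y>k)$ is nondecreasing within each stage, and $M_s(\theta)=\mathbb P(X(\theta)>s)$ is nondecreasing at all times.

**Lemma 1.** The times $u_k/n$ converge in probability to constants $\theta_k\uparrow\theta_c\le1/\alpha$, and the process follows (3) up to $\theta_c$. We have $z(\theta_k)=h(k)\theta_k$, $z(\theta_c)=0$ and $x_1\ge e^{-2/\alpha}$. If $r_k$ is the value of $r$ at the end of stage $k$, then
$$e_k:=r_k-q+h(k)>0 .$$
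For large $k$,
$$d_k:=\theta_k-\theta_{k-1}\ge\frac{c\,k^{-1-\beta}}{e_k},\qquad M_{k/2}(\theta_k)\ge\frac q4 . \tag{4}$$

*Proof.* With the cap held at $k$, the function $f_k=z-h(k)\theta$ is concave. It tends to $-\infty$, because $z+\alpha\theta=1-\sum_s x_s/s<1$. For $k>k_0$ it starts at $(h(k-1)-h(k))\theta_{k-1}>0$. For $k=k_0$ it starts at zero with positive slope. It therefore has a unique later zero $\theta_k$, where its slope $-e_k$ is negative.

The random process keeps cap $k$ while $f_k$ is bounded away from zero, and cannot keep it once $f_k<0$. Since $f_{k+1}(\theta_k)>0$, the cap then advances by exactly one.

The start needs a separate check. Whp the first $n^{1/4}$ edges are disjoint. Up to step $\varepsilon n$, each edge exceeds the cap with probability at most $4\varepsilon$. For small $\varepsilon$, Chernoff's bound shows that whp the cap stays at $k_0$ during these steps.

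Convergence now follows stage by stage. It extends to $\theta_c$ because all increments are bounded. The bound on $\theta_c$ follows from $z\ge0$, and the bound on $x_1$ from $\dot x_1\ge-2x_1$.

For large $k$ we have $r_k\ge q/2$. Also $r_k\le2M_{k/2}(\theta_k)$ and $r_k\le2(1-x_1)\le4\theta_k$. This gives the second part of (4), and $\theta_k\ge q/8$. Concavity gives $d_ke_k\ge f_k(\theta_{k-1})$, which yields the first part. ∎

### An upper bound on the jump

**Lemma 2.** For $S\ge16$,
$$M_S^*\le\sqrt q+\frac{C(1+S^{1-\beta})}{\ln\ln S}. \tag{5}$$

*Proof.* At the start of a stage $k>k_0$ we have $\mathbb P(X+Y\ge k)=r_{k-1}>q-h(k-1)$. If $X+Y=k$, the larger of the two absorbs isolated nodes at rate at least $ck$, and any jump makes the sum exceed $k$. Hence
$$r(\theta)\ge q-h(k-1)-e^{-ck(\theta-\theta_{k-1})}.$$
Integrating, $z\le h(k-1)/\alpha+C/k$ throughout stage $k$. If $M_s(\theta)>0$ then the cap exceeds $s$, so
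$$z(\theta)\le C(1+s^{1-\beta})/s .$$
This last bound is trivial in stage $k_0$.

Next, $r\ge M_s^2-\mathbb P(X,Y>s,\ X+Y\le k)$. By (2), the last term has time integral at most $1/s$. Since $z(\theta_c)=0$,
$$(\theta_c-\theta)\left(M_s(\theta)^2-q\right)\le z(\theta)+1/s. \tag{6}$$
Take $A>0$ and $\theta=\max(0,\theta_c-A/s)$. Whether or not $M_s(\theta)$ vanishes, we obtain
$$M_s(\theta)\le\sqrt q+C(1+s^{1-\beta})/A .$$

Write $x_i^*=x_i(\theta_c)$. From $\dot x_i\ge-2ix_i$ and convexity,
$$M_s^*-M_s(\theta)\le\sum_{i\le s}x_i^*\left(e^{2Ai/s}-1\right)\le e^{2A}\sum_{i\le s}\frac{i\,x_i^*}{s}.$$
The last sum, added over all powers of two $s$, totals at most $2$. So it is at most $2/\log_2S$ for some $s\le S$. Use this $s$, take $A=\frac14\ln\ln S$, and note that $M_S^*\le M_s^*$. ∎

### Components close to the cap

Fix an integer $L_0\ge e^{24/q}$ and put $L=L_0^4$. Below, $K$ is a large power of $L_0$. For $\Lambda\in\{L_0,L\}$ write
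$$\langle f\rangle_\Lambda=\sum_{K<k\le\Lambda K}\frac{f_k}k,\qquad \langle f\rangle=\langle f\rangle_L,\qquad \bar e(K)=\langle e\rangle .$$
Note that $\frac12\ln\Lambda\le\langle1\rangle_\Lambda\le\ln\Lambda$ and $\bar e(K)\le C$.

Consider the jumps $p\to p+b$ of $Y$ during $[\theta_K,\theta_{\Lambda K}]$. For $w\le w'$,
$$\mathbb E\sum_{\text{jumps with } b\le w,\ p>w'}\frac bp\ \le\ \mathbb P\big(X(\theta_K)\le w,\ X(\theta_{\Lambda K})>w'\big). \tag{7}$$
To see this, note that the weighted rate $(b/p)\,2px_px_b$ equals the rate at which $X$ jumps from $b$ to $b+p$. The process $X$ makes at most one such jump.

Let $U_k(i)=\mathbb P(Y(\theta_k)>k-i)$ be the mass within $i$ of the cap at the end of stage $k$.

**Lemma 3.** For an integer $i\le K/4$ and $1\le w\le K/4$,
$$\langle U(i)\rangle_\Lambda\le\frac{2\Lambda i}w+\mathbb P\big(X(\theta_K)\le w,\ X(\theta_{\Lambda K})>K/2\big). \tag{8}$$

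*Proof.* Every $k$ with $Y(\theta_k)>k-i$ lies in an interval $[p,p+i)$, where $p$ is a value taken by $Y$. The initial value $Y(\theta_K)$ contributes at most $i/K$ to the sum of $1/k$. Each jump $p\to p+b$ adds at most $\min(i,b)$ new integers.

There are at most $\Lambda K/w$ jumps with $b>w$, and each contributes at most $i/K$. A jump with $b\le w$ contributes only if $p>K/2$, and then at most $b/p$. Now apply (7). ∎

Two consequences are
$$\langle U(K/\Lambda^2)\rangle_\Lambda\le2,\qquad \langle U(S)\rangle_\Lambda\to0\quad\text{as } K\to\infty \text{ with } S\text{ fixed}. \tag{9}$$
For the first, take $w=K/4$. For the second, take $w$ large and fixed, and bound the probability in (8) by $2w(\theta_c-\theta_K)$.

Since $r_k\le(M_S^*)^2+2U_k(S)$, we get
$$0<\bar e(K)\le\langle1\rangle\left((M_S^*)^2-q\right)+o(1).$$
Therefore $m\ge\sqrt q$ for every $\beta$. With (5), this proves that **$m=\sqrt q$ for $\beta\ge1$**.

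Call the process *locked* if $m=\sqrt q$. The last display also shows that $\bar e(K)\to0$ in the locked case.

### Absorption of smaller components

Put $w=K/L^2$ and, with $k$ the current cap,
$$\nu(K)=2K\int_{\theta_K}^{\theta_{LK}}\mathbb P(w<Y\le k-w)\,d\theta .$$
A component of size at most $w$ may merge with every partner counted here. Hence
$$\mathbb P\big(X(\theta_{LK})\le K/L^2\ \big|\ X(\theta_K)=i\big)\le e^{-\nu(K)\,i/K}. \tag{10}$$

**Lemma 4.**

(a) $\nu(K)\ge cK^{1-\beta}/\bar e(K)$.

(b) In the locked case, $M_{K/L_0^3}(\theta_K)\to m$ and $\nu(K)\to\infty$.

*Proof.* (a) By (4), the integrand in stage $k$ is at least $o_k=(q/4-U_k(w))^+$. By (9), $\langle o\rangle\ge1$. The first part of (4) and the Cauchy–Schwarz inequality give
$$\sum_k o_kd_k\ge cK^{-\beta}\langle o/e\rangle\ge cK^{-\beta}\frac{\langle o\rangle^2}{\langle oe\rangle}\ge\frac{cK^{-\beta}}{\bar e(K)} .$$

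(b) Fix $S$ and let $i=K/L_0^2$. Since $\langle1\rangle_{L_0}\ge12/q$, (9) provides $k\in(K,L_0K]$ with $U_k(i)\le q/3$ and $U_k(S)=o(1)$. Put $\delta=M_S^*-M_i(\theta_k)$, which bounds $\mathbb P(S<X(\theta_k)\le i)$. Then
$$q-o(1)\le r_k\le(M_S^*-\delta)^2+\tfrac23q\delta+o(1)\le(M_S^*)^2-\tfrac13q\delta+o(1).$$
Let $K\to\infty$ and then $S\to\infty$. Since $M_i(\theta_k)\le M_i(\theta_{L_0K})\le M_i^*$, the first claim follows.

That claim implies
$$\mathbb P\big(X(\theta_K)\le w<X(\theta_{LK})\big)\to0,\qquad \mathbb P\big(w<X(\theta_{LK})\le2K\big)\to0 .$$
With probability at least $q/4$ we have $X(\theta_K)\in(K/2,K]$. Given this, $X$ makes no jump larger than $w$ during $[\theta_K,\theta_{LK}]$ with probability at least $e^{-L\nu(K)}$. By (7) and the first limit, its other jumps have expected total $o(K)$. The second limit now forces $e^{-L\nu(K)}\to0$. ∎

### Gain and loss between scales

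In this subsection assume that $\beta\le1$ or that the process is locked. Let
$$s=K/L^4,\qquad s'=K/L^2,\qquad \mu=\mu(K)=M_s(\theta_K),\qquad y=\mu-\sqrt q .$$
Write $X_0,X_1,X_2$ for $X$ at the times $\theta_K,\theta_{LK},\theta_{L^2K}$. Define the gain, the loss and the lagging mass by
$$G=\mathbb P(X_0\le s,\,X_2>s'),\qquad \ell=\mathbb P(X_0>s,\,X_2\le s'),\qquad a=\mathbb P(X_0>s,\,X_1\le s').$$
Then
$$\mu(L^2K)=\mu+G-\ell,\qquad \mu+G\le M_s^* . \tag{11}$$
Let $N=\{X_0\le s,\ X_2\le s'\}$, an event of probability $1-\mu-G$. Put $\xi=\mathbb E[X_1;N]$. Isolated nodes alone give $\xi\ge c$.

By (10), $p_i=\mathbb P(X_2\le s'\mid X_1=i)$ is at most $e^{-\nu'i}$, where $\nu'=\nu(LK)/(LK)$. Hence $\nu'ip_i\le1-p_i$. Taking expectations on $\{X_0\le s\}$ gives $\nu'\xi\le G$. Lemma 4 now yields
$$\xi K^{-\min(\beta,1)}\le CG,\quad\text{with } o(G)\text{ in place of }CG\text{ in the locked case}. \tag{12}$$
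The same bounds therefore hold for $\xi/K$, $1/K$ and $h(K)$.

**Lemma 5.** We have $y\ge-CG$. In the locked case, $\ell=o(y^++G)$. If $\beta\le1$, then
$$\ell\le\exp\left(-\frac{2c_1K^{1-\beta}}{y^++G}\right). \tag{13}$$
Here $c_1>0$ and the required size of $K$ are uniform for $\frac12\le\beta\le1$.

*Proof.* Let $B_k=\mathbb E[U_k(X_1);N]$. By (8) with $w=s$, and (12),
$$\langle B\rangle\le2L\xi/s+G\le CG .$$
Classify each of $X$ and $Y$ as belonging to $N$, as lagging, or as neither. For $K<k\le LK$ this gives
$$r_k\le(\mu+G-a)^2+2aU_k(s')+2B_k .$$
We have $(\mu+G-a)^2\le(\mu+G)^2-a\mu$. Also $\langle1\rangle\mu\ge12$ by (4), and $\langle U(s')\rangle\le2$ by (9). Summing over $k$,
$$0<\bar e(K)+8a\le\langle1\rangle\left((\mu+G)^2-q\right)+CG .$$
It follows that $y\ge-CG$ and $\bar e(K)+a\le C(y^++G)$. Finally, (10) gives both $\ell\le a\,e^{-c\nu(LK)}$ and $\ell\le a\le e^{-c\nu(K)}$. Apply Lemma 4. ∎

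In the locked case we need a sharper form of $y\ge-CG$. It rules out the cap being driven upward by components that follow it closely.

**Lemma 6.** In the locked case, $y+G\ge-o(G)$.

*Proof.* We have $q-h(k)<r_k\le(\mu+G)^2+2B_k$. By (12), it suffices to find $k\in(K,LK]$ with $B_k=o(G)$. Note that $\mu\to m$ and $G\to0$, by Lemma 4(b) and (11).

Fix integers $I$ and $J\ge2I$. Split $B_k\le U_k(I)+B_k'$, where $B'_k$ is the contribution of $X_1>I$. We have
$$\mathbb P(N,\,X_1>I)\le M_I^*-\mu-G=R(I)+o(1).$$
So (8) and (12) give $\langle B'\rangle\le(R(I)+o(1))G$.

Let $k>K+J$ and suppose $Y(\theta_k)>k-I$. Since $Y(\theta_{k-J})\le k-J$, either $Y$ reached its current value by one jump larger than $J/2$ during $(\theta_{k-J},\theta_k]$, or it jumped at least twice in that interval. Call the probabilities of these two events $V_k$ and $W_k$, and set $V_k=0$ for $k\le K+J$.

A given jump accounts for at most $I$ values of $k$ in the first event. Jumps larger than $s$ contribute $O(I/K)=o(G)$ to $\langle V\rangle$. Any other relevant jump $p\to p+b$ has $p>K/2$ and contributes at most $I/p\le(2I/J)\,b/p$. By (7),
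$$\langle V\rangle\le(2I/J+o(1))G .$$

At the start of stage $k$, we have $Y\in(K/2,k-1]$ with probability at least $q/4$. It then absorbs an isolated node at rate at least $cK$, while its total jump rate is at most $2LK$. So it makes such a jump during the stage with probability at least $c\min(Kd_k,1)$. By (7),
$$\sum_{K<k\le LK}\min(Kd_k,1)\le CKG .$$
Thus, for at least half of the $k\in(K+J,LK]$, the $J$ terms ending at $k$ sum to at most $CJG<1$. For these $k$ we have $K(\theta_k-\theta_{k-J})\le CJG$, and hence $W_k\le CJ^2G^2=o(G)$.

These $k$ carry weight $\sum1/k\ge c$. One of them therefore has
$$B_k\le C\big(R(I)+I/J+o(1)\big)G .$$
Let $J\to\infty$ and then $I\to\infty$. ∎

### Proof of Theorem 1

Use the subscript $j$ for quantities at $K_j=L^{2j}$, so that $y_{j+1}=y_j+G_j-\ell_j$.

*In the locked case, $y_j>0$ for all large $j$.* Suppose first that $y_j\le0$ for all large $j$. Then $\ell_j=o(G_j)$ by Lemma 5, and $y_{j+1}\ge-o(G_j)$ by Lemma 6. Hence
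$$0\ge y_{j+2}\ge(1-o(1))G_{j+1}-o(G_j).$$
This gives $G_{j+1}=o(G_j)$, contradicting the bound $G_j\ge c/K_j$ from (12). So $y_j>0$ for arbitrarily large $j$. For such $j$, Lemma 5 gives $y_{j+1}\ge(1-o(1))y_j$. Positivity therefore persists, and $y_j=K_j^{-o(1)}$.

*Exponents for $\beta\ge1$.* Since $R(s_j)\ge y_j$, we obtain $R(s)\ge s^{-o(1)}$. The upper bound on $R$ is (5). By the definition of $\nu$ and by (6),
$$\frac{\nu(K_j)}{2K_j}\le\theta_c-\theta_{K_j}\le\frac C{K_jy_j}.$$
Hence $\theta_c-\theta_k=k^{-1+o(1)}$. By (4), the largest component in stage $k$ has size between $(k-1)/2$ and $k$. This gives its rate of divergence.

*A sharp lower bound for $\beta\le1$.* Choose $\rho_0\in(0,c_1]$ so small that, for $0<x\le\rho_0$ and $v=c_1/x$,
$$e^{-v}\le x/2,\qquad 2v^2/c_1\le e^{v/2}.$$
Suppose that at some large index $j_0$,
$$y_{j_0}>0,\qquad M^*_{s_{j_0}}\le\sqrt q+\rho_0. \tag{14}$$
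By (11), $y_j+G_j\le\rho_0$ for all $j\ge j_0$.

Assume $y_j>0$ and put $v_j=c_1/y_j$. If $G_j>y_j$, then (13) gives $\ell_j\le e^{-c_1/G_j}\le G_j$. Otherwise it gives $\ell_j\le\exp(-K_j^{1-\beta}v_j)\le y_j/2$. In both cases $y_{j+1}>0$ and
$$v_{j+1}\le v_j+\frac{2v_j^2}{c_1}e^{-K_j^{1-\beta}v_j}\le v_j+e^{-K_j^{1-\beta}v_j/2}\le v_j+e^{-v_j/2}e^{-j(1-\beta)} .$$
The last step uses $K_j^{1-\beta}\ge1+2j(1-\beta)$ and $v_j\ge1$.

Let $H_j=\min\{j,\,2/(1-\beta)\}$, with $H_j=j$ when $\beta=1$. For any $V\ge v_{j_0}$, summing from the last index at which $v\le V$ gives $v_j\le V+1+e^{-V/2}H_j$. Therefore
$$y_j\ge\frac{c_1}{2+\max\{v_{j_0},\,2\ln H_j\}}\qquad(j\ge j_0). \tag{15}$$

We apply this in three ways.

- For $\beta=1$ the process is locked, so (14) holds for every large $j_0$. Then (15) gives $R(s)\ge c/\ln\ln s$, completing (a).
- Suppose the process were locked for some $\beta<1$. Then (14) would hold, and (15) would give $D\ge\limsup y_j>0$, a contradiction. So $D>0$ for all $\beta<1$.
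- For $\beta\uparrow1$, fix a large $j_0$ with $y_{j_0}>0$ at $\beta=1$. By (5), the second condition in (14) holds for all $\beta$ close enough to $1$. The value $k_0$ is constant on some interval $(1-\varepsilon,1]$, and each $\theta_k$ is a simple zero of $f_k$. Hence $y_{j_0}$ is left-continuous in $\beta$ at $1$, and $v_{j_0}$ stays bounded. Now (15) gives $D\ge c/\ln\frac1{1-\beta}$.

The matching upper bound on $D$ is (5) with $S=e^{1/(1-\beta)}$. ∎

### The largest component

We return to finite $n$, and write $\hat M_s(u)$ for the fraction of nodes in components larger than $s$ after step $u$. One step changes $\hat M_S$ by at most $2S/n$. So for every $\rho>0$ there are $S$ and $\varepsilon>0$ such that whp
$$\hat M_S\le m+\rho\quad\text{up to time }\theta_c+\varepsilon . \tag{16}$$

**Lemma 7.** For every $\beta>0$ and $0<\varepsilon\le1$, whp $C_1(\theta_c+\varepsilon)\ge D+c\varepsilon$.

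*Proof.* Consider the $\varepsilon n$ steps after time $\theta_c$. Since $Z$ starts at $o(n)$ and stays nonnegative,
$$\text{at most } q\varepsilon n+o(n)\text{ of these edges are rejected.} \tag{17}$$
By Azuma's inequality, counts of edges of a given type equal the sums of their conditional probabilities up to $o(n)$, whp.

Fix $S$ and write $M=\hat M_S\ge m-o(1)$. An edge joins two different components larger than $S$ with probability at least $M(M-C_1)$. By (2), all but $n/S$ such edges are rejected. If $C_1\le D+c_0\varepsilon$ throughout, where $c_0\le q$, then
$$M(M-C_1)\ge q-c_0\varepsilon+m(M-m)-o(1).$$

In the first half of the interval, at least $2c\varepsilon n$ edges join an isolated node to a component larger than $S$. Either half of them are rejected, or $M\ge m+c\varepsilon-o(1)$ throughout the second half. In both cases the number of rejections is at least
$$\big(q\varepsilon+(c'-c_0)\varepsilon^2-1/S-o(1)\big)n,$$
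where $c'>0$ does not depend on $c_0$ or $S$. For small $c_0$ and large $S$ this contradicts (17). ∎

Thus $\theta_c$ is the percolation threshold, and the lower bound in Theorem 2 holds.

**Proof of the upper bound in Theorem 2.** Fix a small $\rho$ and take $S,\varepsilon$ as in (16). We show that whp $C_1$ does not reach $5D+14\rho$ by time $\theta_c+\varepsilon$. All steps below are before that time.

*Step 1: most of the large mass lies in boundedly many components.* We use the sprinkling idea of [3]. By (13), $\sum\ell_j<\infty$, so $\sum G_j<\infty$. Lemma 5 then gives $\liminf y_j\ge0$. With $\kappa=L^{-4}$, we can thus fix an arbitrarily large $K$ such that whp $\hat M_{\kappa K}(u_K)\ge\sqrt q-\rho$.

For $k=K,2K,4K,\dots\le\rho n$, put $\delta_k=k^{-(1-\beta)/3}+k/n$. We claim that whp, for all these $k$,
$$\hat M_{2\kappa k}(u_{2k})\ge\hat M_{\kappa k}(u_k)-\delta_k .$$
If this fails, components with sizes in $(\kappa k,2\kappa k]$ have mass above $\delta_k$ throughout $[u_k,u_{2k}]$. Each step then merges two of them with probability at least $\delta_k^2/2$.

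By (1), and because $Z$ falls by at most $\alpha$ per step, $u_{2k}-u_k\ge cnk^{-\beta}$. A binomial variable with these parameters has mean at least $c(n/k)k^{(1-\beta)/3}$. By (2), at most $n/(\kappa k)$ mergers are possible. For large $K$, Chernoff's bound makes the failure probability at most $\exp(-cn^{(1-\beta)/3})$ for each $k$, proving the claim.

For large $K$ we also have $\sum\delta_k\le3\rho$. So by the time the cap exceeds $2\rho n$, components larger than $\kappa\rho n$ contain at least $(\sqrt q-4\rho)n$ nodes. Call these components *blocks*. There are at most $1/(\kappa\rho)$ of them.

*Step 2: some macroscopic range of sizes is never occupied.* By (16), at most $(D+5\rho)n$ nodes outside the blocks ever enter components larger than $S$. Put $w=4D+8\rho$. From now on, every component of size at least $wn$ contains a block.

At most $2/(\kappa\rho)$ different sets of blocks ever occur as the contents of a component. For each such set, the component's size ranges over an interval whose length is the number of outside nodes it absorbs. These lengths total at most $(D+5\rho)n$. Hence there is an interval
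$$[k_1-S,\,k_2]\subset\big(wn,\ (5D+14\rho)n\big),\qquad k_2-k_1=\Omega(n),$$
that never contains a component size.

*Step 3: the cap cannot cross that range.* Suppose $C_1$ reaches $5D+14\rho$. Then $w\le m+\rho$, and the cap crosses $[k_1,k_2]$.

During the $T=u_{k_2}-u_{k_1}$ steps of the crossing, every edge meeting a component of size at most $S$ is accepted. So are internal edges, and edges between components of size at most $wn/2$. Let $M=\hat M_S$, and let $v$ be the mass in sizes $(S,wn/2]$. The rejection probability is at most
$$M^2-v^2-\tfrac12(M-v)w\le\left(M-\tfrac14w\right)^2\le(\sqrt q-\rho)^2\le q-\rho\sqrt q .$$

By Azuma's inequality and a union bound over all intervals of steps, whp $Z$ gains at least $\rho\sqrt q\,T-\sqrt T\ln n$ during the crossing. By (1), its gain is at most
$$Th(k_2)-u_{k_1}\big(h(k_1)-h(k_2)\big)+2=o(T)-\Omega(n^{1-\beta}).$$
These bounds are incompatible for large $n$. ∎

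**Proof of Theorem 3.** Let $Q$ be the denominator of $\alpha$. Choose $k^\dagger=O(n^{1/\beta})=o(n)$ such that $uh(k^\dagger)\le1/Q$ for all $u\le(\theta_c+1)n$.

Call step $u$ *forced* if $Z_{u-1}\le\alpha$. At a forced step, any edge is accepted. At other steps $Z_{u-1}-\alpha\ge1/Q$, so a cap of at least $k^\dagger$ is not raised. Consequently, once the cap exceeds $k^\dagger$, it equals $C_1n$ and changes only at forced steps.

(a) By Lemma 7 there is $\delta\in(0,q/8]$ such that whp $C_1>2\delta$ by time $\theta_c+1$. When $C_1$ first reaches $\delta$, either it has just jumped by at least $\delta/2$, or $C_1<3\delta/2$. In the latter case, let $F$ count the forced steps until $C_1$ exceeds $2\delta$ or jumps by at least $\delta/2$. Then $\Delta C_{\max}\ge\delta/(2F)$, so it suffices to show that $F$ is bounded in probability.

While $C_2\le\delta/2$, every rejected edge meets the largest component. The rejection probability is then at most $4\delta\le q/2$. So $Z$ dominates a random walk with drift $q/2$, and the expected number of forced steps is bounded.

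Once $C_2>\delta/2$, this remains true until $C_1$ jumps by more than $\delta/2$. Each forced step joins the two largest components with probability at least $\delta^2$. The expected number of further forced steps is therefore at most $\delta^{-2}$.

(b) Here $m=\sqrt q<2/3$. Apply (16) with $\rho<\min(\delta,\,2/3-m)$. This gives the upper bound on $C_1$, and (16) remains valid if $S$ is increased.

Suppose $C_1\le m-\delta$ throughout the $\varepsilon n$ steps after $\theta_c$. Each forced step then merges two components larger than $S$ with probability at least $m\delta/2$. By (2), whp there are at most $2n/(m\delta S)+o(n)$ forced steps.

At an unforced step with cap above $k^\dagger$, every edge from the largest component to a component of size at most $S$ is rejected. When the cap is at most $k^\dagger$, we have $C_1=o(1)$. So, up to $O(n/(\delta S))+o(n)$, the number of rejections is at least the sum over steps of
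$$M(M-C_1)+2C_1(1-M)=M^2+C_1(2-3M),\qquad M=\hat M_S .$$
Here $M^2\ge q-o(1)$, and $2-3M$ is bounded away from zero. By Lemma 7, $C_1\ge c\varepsilon$ in the second half of the interval. For large $S$ this contradicts (17). ∎

## Summary

We have proved that $\beta=1$ separates two regimes of the BFW model, as proposed in [7]. The largest component jumps at the threshold for every $\beta<1$, and this line of discontinuous transitions ends at $\beta=1$ with the jump vanishing like $1/\ln\frac1{1-\beta}$. From $\beta=1$ onward, the mass in unbounded components jumps to exactly $\sqrt{1-\alpha}$, which is $1/\sqrt2$ in the original model.

The results also revise the numerical picture for $\beta>1$. A component density $n(s)\sim s^{-\tau}$ with $\tau>2$ would give $R(s)\sim s^{2-\tau}$. Theorem 1 thus gives $\tau=2$ at the threshold, and exponent $1$ for the divergence of the largest component. The values fitted at $\beta=2$ in [7] were $2.1$ and $1.17$. Theorem 3(a) shows that the fitted decay $\Delta C_{\max}\sim n^{-0.0068}$ cannot continue indefinitely.

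One question is not settled here. For $\beta\ge1$, the mass $\sqrt{1-\alpha}$ may be shared among unboundedly many components at the threshold. In that case $C_1$ would leave zero continuously and make its macroscopic jumps afterwards. Theorem 3(b) excludes this for $\beta>1$ and rational $\alpha>5/9$. We have not decided it in the remaining cases, which include $\alpha=1/2$.
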